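\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\emphbf}[1]{\emph{\textbf{#1}}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\jj}{\mathtt{j}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Descent and gluing of exact Borel subalgebras}
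\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article determines the idempotents for which an exact Borel subalgebra of a standardly stratified algebra passes to the idempotent subalgebra or quotient. Conversely, it shows that exact Borel subalgebras of these two algebras can be glued up to Morita equivalence, provided that the first one is homological. This constructs regular exact Borel subalgebras over every perfect field. We also prove that the basic algebra of a block of BGG category $\cO$ has an exact Borel subalgebra if and only if its Verma modules are multiplicity free.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Poincar\'e--Birkhoff--Witt theorem, induction from a Borel subalgebra of a semisimple Lie algebra is an exact functor, and it produces the Verma modules. In \cite{Koe95}, Koenig took these properties as the definition of an exact Borel subalgebra of a quasi-hereditary algebra. Such a subalgebra need not exist. Over an algebraically closed field, however, a regular one exists after a change of Morita representative. This was proved with $A_\infty$-techniques by Koenig, K\"ulshammer and Ovsienko in \cite{KKO14}, and extended to standardly stratified algebras in \cite{BPS23} and \cite{Got24}.

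A standardly stratified algebra $A$ is assembled from idempotent subalgebras $eAe$ and idempotent quotients $A/AeA$. The main theorem of Conde and K\"ulshammer in \cite{CK25} says that if $B\subseteq A$ is an exact Borel subalgebra and $e\in B$ is supported in a coideal, then $eBe\subseteq eAe$ and $B/BeB\subseteq A/AeA$ are exact Borel subalgebras, which are regular if $B$ is. Our first result replaces the coideal hypothesis by necessary and sufficient conditions. We state our results here for left standardly stratified algebras. The first three are proved for right standardly stratified algebras as well.

\begin{thm*}
Let $B$ be an exact Borel subalgebra of $A$ and let $e\in B$ be any idempotent. Call $e$ balanced if it has the same support in $A$ as in $B$.
\begin{enumerate}
\item $eBe$ is an exact Borel subalgebra of $eAe$ if and only if $e$ is balanced and $eAe$ is left standardly stratified with proper costandard modules $e\bar\nabla_\ii$.
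\item $B/BeB$ is an exact Borel subalgebra of $A/AeA$ if and only if $e$ is balanced, $A/AeA$ is left standardly stratified, and $eBx=0$ implies $eAx=0$ for all $x\in\bar\nabla_\ii$ with $\ii$ outside the support of $e$.
\end{enumerate}
If $A/AeA$ is $\Delta$-filtered, or if $D(A/AeA)$ is $\bar\nabla$-filtered, then each of the two conclusions holds exactly when $e$ is balanced.
\end{thm*}

An idempotent of $A$ satisfying both filtration conditions is called compatible. It is observed in \cite[Example 5.10]{CK25} that $A$ may have no exact Borel subalgebra although $eAe$ and $A/AeA$ have one. We show that a converse to their theorem nevertheless holds: one can change the Morita representative while keeping both $eAe$ and $A/AeA$ fixed.

\begin{thm*}
Let $e\in A$ be compatible. Let $C\subseteq eAe$ and $E\subseteq A/AeA$ be exact Borel subalgebras, with $C$ homological. Then there are an algebra $A'$ Morita equivalent to $A$, an exact Borel subalgebra $B\subseteq A'$ and an idempotent $\varepsilon\in B$ such that
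\[(\varepsilon B\varepsilon\subseteq\varepsilon A'\varepsilon)=(C\subseteq eAe),\qquad (B/B\varepsilon B\subseteq A'/A'\varepsilon A')=(E\subseteq A/AeA).\]
If $E$ is homological, so is $B$. If $C$ and $E$ are regular and the field is perfect, $B$ is regular.
\end{thm*}

The hypothesis on $C$ cannot be omitted, although we do not determine exactly which non-homological $C$ can be glued. By induction, the theorem extends the existence results of \cite{KKO14,BPS23,Got24} to all perfect fields, without using $A_\infty$-algebras or bocses. For quasi-hereditary algebras it gives homological exact Borel subalgebras over every field. The closest earlier result is due to Rodriguez Rasmussen \cite[Proposition 4.11]{RR25}, who glues exact Borel subalgebras when $A$ is a triangular matrix ring whose bimodule is assumed to be induced. For Reedy decompositions, a recursive characterisation is given in \cite{CDK24}.

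For a compatible idempotent whose support is not a coideal of the given order, \cite[Theorem 5.9]{CK25} needs an additional assumption on the extensions between simple $B$-modules. Our third result describes what happens without it.

\begin{thm*}
Let $A$ have an exact Borel subalgebra $B$ and let $e\in A$ be compatible.
\begin{enumerate}
\item An idempotent subalgebra of $B$ is an exact Borel subalgebra of an algebra Morita equivalent to $A/AeA$.
\item If $B$ is homological and the field is perfect, $A/AeA$ itself has a regular exact Borel subalgebra.
\item In general, $A/AeA$ need not have an exact Borel subalgebra, even for central $e$. The same is true of $eAe$.
\end{enumerate}
\end{thm*}

Every block of BGG category $\cO$ is described by some algebra with an exact Borel subalgebra \cite{Koe95}. Whether this algebra can be taken to be basic is recorded as open in \cite[Section 1]{CK25}. We answer this for all blocks.

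\begin{thm*}
The basic algebra of a block of $\cO$ has an exact Borel subalgebra if and only if all Verma modules in the block are multiplicity free. For the principal block of $\mathfrak g$, this happens if and only if all simple ideals of $\mathfrak g$ have rank at most two.
\end{thm*}

We also replace the lower bound $9$ for decomposition multiplicities in \cite[Corollary 6.5]{CK25} by an exact count of chains in the Bruhat order.

The paper is organised as follows. Section \ref{sec:prelim} collects the background and two criteria used throughout. The first theorem is proved in Section \ref{sec:descent} (Theorems \ref{thm:iff} and \ref{thm:onesided}) and the second in Section \ref{sec:gluing} (Theorem \ref{thm:glue}). Section \ref{sec:compatible} contains the three parts of the third theorem. Section \ref{sec:O} treats category $\cO$ (Theorem \ref{thm:O} and Proposition \ref{prop:chains}).

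\subsection*{Notation and conventions}
Algebras are finite-dimensional over a field $\Bbbk$. Modules over them are finite-dimensional left modules unless stated otherwise, and $D=\Hom_\Bbbk(-,\Bbbk)$. The simple $A$-modules $L_\ii$ are labelled by a poset $(Q_0,\unlhd)$. We write $P_\ii$ and $I_\ii$ for their projective covers and injective hulls, and $d_\ii=\dim\End_A(L_\ii)$. Superscripts indicate other algebras. The \emphbf{support} of an idempotent $e\in A$ is $\{\ii\mid eL_\ii\neq0\}$. The algebras $eAe$ and $\bar A=A/AeA$ carry the inherited labels and orders. Numbered references to \cite{CK25} are to its arXiv version.

\section{Standardly stratified algebras and exact Borel subalgebras}\label{sec:prelim}

The standard module $\Delta_\ii$ is the largest quotient of $P_\ii$ with composition factors $L_\jj$, $\jj\unlhd\ii$, and $\bar\Delta_\ii$ is its largest quotient containing $L_\ii$ only once. The submodules $\nabla_\ii$ and $\bar\nabla_\ii$ of $I_\ii$ are defined dually. The algebra $A$ is \emphbf{left standardly stratified} if the kernel of each $P_\ii\to\Delta_\ii$ is filtered by modules $\Delta_\jj$ with $\jj\rhd\ii$. It is \emphbf{right standardly stratified} if $A^\op$ is left standardly stratified. We fix one of the two sides and put
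\[(\Theta_\ii,\Xi_\ii)=(\Delta_\ii,\bar\nabla_\ii)\ \text{ in the left case},\qquad(\Theta_\ii,\Xi_\ii)=(\bar\Delta_\ii,\nabla_\ii)\ \text{ in the right case}.\]
Quasi-hereditary algebras are regarded as left standardly stratified. From now on, $A$ is standardly stratified. We write $\cF(\Theta)$ and $\cF(\Xi)$ for the categories of filtered modules and use the following facts from \cite{ADL98} and \cite[Theorem 1.6]{AHLU00}.
\begin{enumerate}
\item[(S1)] $A\in\cF(\Theta)$ and $D(A)\in\cF(\Xi)$.
\item[(S2)] $\dim\Hom_A(\Theta_\ii,\Xi_\jj)=\delta_{\ii\jj}d_\ii$, and $\Ext^n_A(\Theta_\ii,\Xi_\jj)=0$ for $n\geq1$.
\item[(S3)] $X\in\cF(\Theta)$ if and only if $\Ext_A^1(X,\Xi_\jj)=0$ for all $\jj$.
\end{enumerate}
Hence $\cF(\Theta)$ is closed under kernels of epimorphisms. In particular, $X\in\cF(\Theta)$ is projective if $\Ext^1_A(X,\Theta_\jj)=0$ for all $\jj$.

The \emphbf{essential order} is generated by the relations $\jj\unlhd_{\rm ess}\ii$ for $L_\jj$ a composition factor of $\Theta_\ii$ or $\Xi_\ii$. The algebra $A$ is standardly stratified, with the same $\Theta_\ii$ and $\Xi_\ii$, for every refinement of this order \cite[Section 2]{CK25}.

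For an idempotent $e\in A$, consider the conditions
\[\text{(L)}\quad \bar A\in\cF(\Theta),\qquad\qquad\text{(R)}\quad D(\bar A)\in\cF(\Xi).\]
We call $e$ \emphbf{compatible} if both hold. The next statement summarises \cite[Theorem 3.6 and Lemmas 3.3, 3.7, 3.9, 3.14, 3.15]{CK25}. The right case follows by applying these to $A^\op$.

\begin{prop}\label{prop:CK}
Let $e\in A$ be an idempotent with support $Q_0'$, and put $Q_0''=Q_0\setminus Q_0'$.
\begin{enumerate}
\item We have $e\Xi_\ii\subseteq\Xi_\ii^{eAe}$ for $\ii\in Q_0'$, and $\Xi_\ii^{\bar A}=\{x\in\Xi_\ii\mid eAx=0\}$ for $\ii\in Q_0''$.
\item If {\rm(L)} or {\rm(R)} holds, then $eAe$ and $\bar A$ are standardly stratified, with $\Theta^{eAe}_\ii=e\Theta_\ii$ and $\Xi^{eAe}_\ii=e\Xi_\ii$ for $\ii\in Q_0'$. For $\jj\in Q_0''$, condition {\rm(L)} gives $e\Theta_\jj=0$ and $\Theta_\jj^{\bar A}=\Theta_\jj$, while {\rm(R)} gives $e\Xi_\jj=0$ and $\Xi_\jj^{\bar A}=\Xi_\jj$.
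\item The idempotent $e$ is compatible if and only if $Q_0'$ is a coideal of the essential order.
\end{enumerate}
\end{prop}

An algebra $B$ with simples labelled by $Q_0$ is \emphbf{directed} if $\Ext_B^1(L^B_\ii,L^B_\jj)\neq0$ implies $\ii\lhd\jj$ in the left case, and $\ii\unlhd\jj$ in the right case. Equivalently, $B$ is standardly stratified and all $\Theta_\ii^B$ are simple. Idempotent subalgebras and quotients of directed algebras are directed.

\begin{defn}[{\cite[Definitions 4.1 and 4.8]{CK25}}]
A directed subalgebra $B\subseteq A$ is an \emphbf{exact Borel subalgebra} if $A\otimes_B-$ is exact and, for all $\ii$, we have $A\otimes_BL^B_\ii\cong\Theta_\ii$ and $\dim\End_B(L_\ii^B)=d_\ii$. It is \emphbf{homological} if the maps
\begin{equation}\label{eq:compare}
\Ext_B^n(X,Y)\longrightarrow\Ext_A^n(A\otimes_BX,A\otimes_BY)
\end{equation}
are surjective for $n=1$ and bijective for $n\geq2$. It is \emphbf{regular} if they are bijective for all $n\geq1$ whenever $X$ and $Y$ are simple.
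\end{defn}

Since $\Ext_A^1(\Theta_\ii,\Theta_\jj)\neq0$ forces $\ii\unlhd_{\rm ess}\jj$, a regular exact Borel subalgebra is directed for the essential order, cf.~\cite[Lemma 4.4]{CK25}.

We write $\Res$ for restriction to $B$. For quasi-hereditary algebras, the following criterion is Koenig's \cite[Theorem A]{Koe95}.

\begin{lem}\label{lem:recognise}
Let $B$ be directed with $\dim\End_B(L_\ii^B)=d_\ii$ for all $\ii$. An algebra homomorphism $B\to A$ is the embedding of an exact Borel subalgebra if and only if $\Res\Xi_\ii\cong I^B_\ii$ for all $\ii$.
\end{lem}

\begin{proof}
Necessity is \cite[Proposition 4.5]{CK25}. Conversely, (S1) shows that $\Res D(A)$ is an injective cogenerator. Thus $A$ is a projective generator as a right $B$-module, so $B\to A$ is injective and induction is exact. Now $\Ext^n_A(A\otimes_BL_\ii^B,\Xi_\jj)\cong\Ext_B^n(L^B_\ii,I^B_\jj)$. By (S3) and (S2), the module $A\otimes_BL_\ii^B$ has a $\Theta$-filtration whose only factor is one copy of $\Theta_\ii$.
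\end{proof}

For an exact Borel subalgebra, it follows that
\begin{equation}\label{eq:socle}
L_\ii^B\subseteq\Res L_\ii\subseteq I_\ii^B.
\end{equation}
Moreover, the unit $Y\to\Res(A\otimes_BY)$ is injective, because $A$ is faithfully flat over $B$. Its cokernel $N_B(Y)$ is an exact functor of $Y$. The next lemma is a module-theoretic form of the relation between homological subalgebras and bocses with projective kernel, see \cite{BKK20}.

\begin{lem}\label{lem:N}
An exact Borel subalgebra $B$ is homological if and only if all $N_B(L_\jj^B)$ are injective. It is regular if and only if, in addition, every homomorphism $L_\ii^B\to N_B(L_\jj^B)$ lifts to $\Res\Theta_\jj$.
\end{lem}

\begin{proof}
Under the isomorphism $\Ext_A^n(A\otimes_BX,-)\cong\Ext^n_B(X,\Res-)$, the map \eqref{eq:compare} is induced by the unit of $Y$. By the long exact sequence, it is surjective for $n=1$ and bijective for $n\geq2$ exactly when $\Ext_B^n(X,N_B(Y))=0$ for all $n\geq1$. This vanishing can be tested on simple $X$ and $Y$. The same sequence shows that \eqref{eq:compare} is injective for $n=1$ exactly when all maps $X\to N_B(Y)$ lift.
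\end{proof}

\section{Exact Borel subalgebras and arbitrary idempotents}\label{sec:descent}

Let $B\subseteq A$ be an exact Borel subalgebra and let $e\in B$ be an idempotent. Denote its support in $B$ by $Q_0'$, and put $Q_0''=Q_0\setminus Q_0'$ and $\bar B=B/BeB$. By \eqref{eq:socle}, the support of $e$ in $A$ contains $Q_0'$. We call $e$ \emphbf{balanced} if the two supports agree.

The inclusions \eqref{eq:socle} give two sources of balanced idempotents. If $Q_0'$ is a coideal of $(Q_0,\unlhd)$, then $eI_\jj^B=0$ for $\jj\in Q_0''$, so $e$ is balanced. If $A$ is basic, then $\dim L_\ii=d_\ii\leq\dim L_\ii^B$. Hence $\Res L_\ii=L_\ii^B$ and every idempotent of $B$ is balanced.

\begin{thm}\label{thm:iff}
\begin{enumerate}
\item The algebra $eAe$ is standardly stratified with exact Borel subalgebra $eBe$ if and only if $e$ is balanced and $eAe$ is standardly stratified with $\Xi_\ii^{eAe}=e\Xi_\ii$ for all $\ii\in Q_0'$.
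\item The algebra $\bar A$ is standardly stratified and $\bar B\to\bar A$ embeds an exact Borel subalgebra if and only if $e$ is balanced, $\bar A$ is standardly stratified, and $eBx=0$ implies $eAx=0$ for all $x\in\Xi_\ii$ with $\ii\in Q_0''$.
\end{enumerate}
\end{thm}

\begin{proof}
An algebra and its exact Borel subalgebra have the same number of simples, so in both parts $e$ has to be balanced. Assume that it is, and that the algebra in question is standardly stratified. The algebras $eBe$ and $\bar B$ are directed, and the endomorphism rings of the simples are unchanged. Lemma \ref{lem:recognise} therefore applies.

(1) The submodule $e\Xi_\ii$ of $\Xi_\ii^{eAe}$ restricts to $eI_\ii^B=I_\ii^{eBe}$. Comparing dimensions, $\Xi_\ii^{eAe}$ restricts to $I_\ii^{eBe}$ if and only if it equals $e\Xi_\ii$.

(2) Identifying $\Res\Xi_\ii$ with $I_\ii^B$, we have
\[\Xi_\ii^{\bar A}=\{x\in\Xi_\ii\mid eAx=0\}\subseteq\{x\in\Xi_\ii\mid eBx=0\}=I_\ii^{\bar B}.\]
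The two sides are isomorphic $\bar B$-modules if and only if they are equal.
\end{proof}

The following theorem contains \cite[Propositions 5.4 and 5.8]{CK25}, whose hypotheses imply that $e$ is balanced by \cite[Lemma 5.3]{CK25}. Here either one of the two filtration conditions on $A$ gives both conclusions.

\begin{thm}\label{thm:onesided}
Suppose that $e$ satisfies {\rm(L)} or {\rm(R)} in $A$. The following are equivalent:
\begin{enumerate}
\item $e$ is balanced;
\item $eBe$ is an exact Borel subalgebra of $eAe$;
\item $\bar B\to\bar A$ embeds an exact Borel subalgebra.
\end{enumerate}
Assume that they hold and that $B$ is homological (resp.~regular). Then so is $\bar B$ under {\rm(L)}, and so is $eBe$ under {\rm(R)}.
\end{thm}

\begin{proof}
By Theorem \ref{thm:iff} and Proposition \ref{prop:CK}, the equivalence follows once we check the implication in Theorem \ref{thm:iff}(2) for balanced $e$. Under (R) it is trivial, as $e\Xi_\ii=0$ for $\ii\in Q_0''$. Under (L), the module $A/AeB\cong A\otimes_B\bar B$ is filtered by modules $\Theta_\jj$ with $\jj\in Q_0''$. These are annihilated by $e$. Hence $eA\subseteq AeB$, and the implication follows.

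We now use Lemma \ref{lem:N}. Assume (L) and let $\jj\in Q_0''$. Then $\bar A\otimes_{\bar B}L_\jj^B=\Theta_\jj$, so $N_{\bar B}(L_\jj^B)=N_B(L_\jj^B)$. A $\bar B$-module which is injective over $B$ is injective over $\bar B$, and the lifting property is inherited too.

Assume (R). Then $eI_\jj^B=0$ for $\jj\in Q_0''$. Thus $e(-)$ preserves injectives, and $Be$ has composition factors only in $Q_0'$. For $\ii\in Q_0'$, the kernel of $Be\otimes_{eBe}eL_\ii^B\twoheadrightarrow L_\ii^B$ is annihilated by $e$, so it is zero. Consequently
\[N_{eBe}(eL_\ii^B)=eN_B(L_\ii^B)\quad\text{and}\quad\Hom_{eBe}(eL_\ii^B,eY)\cong\Hom_B(L_\ii^B,Y)\]
naturally in $Y$. Both conditions of Lemma \ref{lem:N} therefore pass to $eBe$.
\end{proof}

\begin{ex}
Let $A$ be the basic algebra of the principal block of $\mathfrak{sl}_2$, with $\mathtt1\lhd\mathtt2$. Its subalgebra $B=\Bbbk(\mathtt1\to\mathtt2)$ is an exact Borel subalgebra. The idempotent $e=e_{\mathtt1}$ satisfies neither (L) nor (R), see \cite[Example 3.17]{CK25}. Nevertheless, both criteria of Theorem \ref{thm:iff} hold. They give $\Bbbk\subseteq\Bbbk[x]/(x^2)$ and $\Bbbk\subseteq\Bbbk$.
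\end{ex}

\section{Gluing exact Borel subalgebras}\label{sec:gluing}

In this section $e\in A$ is a compatible idempotent with support $Q_0'$ and complement $Q_0''$. We fix exact Borel subalgebras $C\subseteq eAe$ and $E\subseteq\bar A$. We equip $Q_0$ with the order which agrees with $\unlhd$ on $Q_0'$ and on $Q_0''$ and places all of $Q_0''$ below all of $Q_0'$. It refines the essential order, so the stratified structure is unchanged.

The module $D(Ae)=eD(A)$ is filtered by the modules $e\Xi_\jj$, which are injective over $C$ or zero. Hence $Ae$ is a projective right $C$-module. The functor $G=Ae\otimes_C-$ is thus exact and preserves projectives, and
\begin{equation}\label{eq:shapiro}
\Ext^n_A(GZ,Y)\cong\Ext_C^n(Z,eY)\qquad(n\geq0).
\end{equation}
Taking $Y=\Xi_\jj$ and using (S2) and (S3), we obtain $GL^C_\ii\cong\Theta_\ii$ for $\ii\in Q_0'$.

\begin{lem}\label{lem:triangular}
Let $M$ be a $C$-$E$-bimodule and let
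\begin{equation}\label{eq:R}
0\longrightarrow GM\longrightarrow R\longrightarrow\bar A\longrightarrow0
\end{equation}
be an exact sequence of $A$-$E$-bimodules with $R$ projective over $A$. Then $T=Ae\oplus R$ is a projective generator, and
\[B=\begin{pmatrix}C&M\\0&E\end{pmatrix}\]
is an exact Borel subalgebra of $A'=\End_A(T)^\op$. For $\varepsilon=1_C$, the inclusion $\varepsilon B\varepsilon\subseteq\varepsilon A'\varepsilon$ is $C\subseteq eAe$, and the map $B/B\varepsilon B\to A'/A'\varepsilon A'$ is the inclusion $E\subseteq\bar A$.
\end{lem}

\begin{proof}
The algebra $B$ is directed. Its simples are those of $C$ and of $E$, with the same endomorphism rings. The map $Ae\otimes_CM\to R$ makes $T$ an $A$-$B$-bimodule, and there is an exact sequence of bimodules
\[0\longrightarrow Ae\otimes_C\varepsilon B\longrightarrow T\longrightarrow\bar A\longrightarrow0.\]
Its left term is projective over $B$. So is its right term, being projective over $E=(1-\varepsilon)B$. Thus $T\otimes_B-$ is exact. It equals $G$ on $C$-modules and $\bar A\otimes_E-$ on $E$-modules, so it sends $L_\ii^B$ to $\Theta_\ii$ for all $\ii$. It follows that $T$ is a generator over $A$ and faithful over $B$. Since $A'\otimes_B-\cong\Hom_A(T,T\otimes_B-)$, the subalgebra $B$ is an exact Borel subalgebra.

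Clearly $\varepsilon A'\varepsilon=eAe$. An endomorphism of $T$ lies in $A'\varepsilon A'$ exactly when its image lies in $AeT=Ae\oplus GM$. As $T$ is projective, $A'/A'\varepsilon A'=\End_A(T/AeT)^\op=\bar A$. Both identifications respect the action of $B$.
\end{proof}

\begin{thm}\label{thm:glue}
If $C$ is homological, there is a sequence \eqref{eq:R} as in Lemma \ref{lem:triangular} for which the exact Borel subalgebra $B\subseteq A'$ has the following properties.
\begin{enumerate}
\item If $E$ is homological, then $B$ is homological.
\item If $C$ and $E$ are regular and $\Bbbk$ is perfect, then $B$ is regular.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the construction.} As $Ae$ is projective over $C$, the functor $G$ has the left adjoint $H=\Hom_{C^\op}(Ae,C)\otimes_A-$, and $H(A)$ is a projective $C$-module. Put $P=A\otimes_\Bbbk E$, and let $K$ be the kernel of the multiplication map $P\to\bar A$. The inclusion of $K$ gives a map of $C$-$E$-bimodules $\partial\colon HK\to HP$, where $HP$ is a projective bimodule.

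Write $HP=V\oplus V_1$, where $V$ is a projective cover of the cokernel of $\partial$ and $V_1$ lies in the image of $\partial$. Put $M=\partial^{-1}(V)$. Lifting $V_1$ to $HK$, we obtain bimodule decompositions
\[HK=M\oplus V_1,\qquad\partial=\partial_0\oplus\mathrm{id}_{V_1},\qquad\partial_0(M)\subseteq\rad V.\]
Let $\pi\colon HK\to M$ be the projection, and let $\kappa\colon K\to GM$ be its adjoint. This is a bimodule map. Define \eqref{eq:R} as the pushout of $0\to K\to P\to\bar A\to0$ along $\kappa$. Then there is an exact sequence
\begin{equation}\label{eq:pushout}
0\longrightarrow K\longrightarrow P\oplus GM\longrightarrow R\longrightarrow0.
\end{equation}

Let $Z$ be a $C$-module. If $p\colon P\to GZ$ has adjoint $q\colon HP\to Z$, then $p|_K$ has adjoint $q\partial$. For $m\colon M\to Z$, the map $G(m)\kappa$ has adjoint $m\pi$. Every map $HK\to Z$ is of the form $m\pi+q\partial$. This proves:
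\begin{enumerate}
\item[(a)] every $A$-linear map $K\to GZ$ is of the form $G(m)\kappa+p|_K$.
\end{enumerate}
We also claim:
\begin{enumerate}
\item[(b)] both maps in $\Ext_C^1(M,Z)\xrightarrow{G}\Ext_A^1(GM,GZ)\xrightarrow{\kappa^*}\Ext^1_A(K,GZ)$ are injective.
\end{enumerate}
Suppose that the composite annihilates $0\to Z\to X\to M\to0$. Then $\kappa$ lifts to $GX$. By adjunction $\pi$ lifts to $X$, and restricting the lift to $M$ splits the sequence. So the composite is injective. The first map is surjective, by \eqref{eq:shapiro} and because $C$ is homological. This proves (b).

\emph{Step 2: $R$ is projective.} By \eqref{eq:R}, $R\in\cF(\Theta)$. It therefore suffices to prove that $\Ext_A^1(R,\Theta_\jj)=0$ for all $\jj$. For $\jj\in Q_0'$ we have $\Theta_\jj=GL_\jj^C$. Apply $\Hom_A(-,\Theta_\jj)$ to \eqref{eq:pushout}; the vanishing follows from (a) and (b). For $\jj\in Q_0''$ we have $e\Theta_\jj=0$, so $\Ext_A^1(GM,\Theta_\jj)=0$ by \eqref{eq:shapiro}. Also $\Ext_A^1(\bar A,\Theta_\jj)=0$, as $\bar A$-modules are closed under extensions. Now use \eqref{eq:R}. Thus Lemma \ref{lem:triangular} applies.

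\emph{Step 3: proof of (1).} We verify the criterion of Lemma \ref{lem:N}. Injective $E$-modules are injective over $B$, because $E=(1-\varepsilon)B$. For $\jj\in Q_0''$ we have $\Hom_A(T,\Theta_\jj)=\Theta_\jj$ and $N_B(L^B_\jj)=N_E(L^E_\jj)$. So both conditions of Lemma \ref{lem:N} for $\jj$ are inherited from $E$.

Let $Z$ be a simple $C$-module, regarded as a $B$-module. Then $N_B(Z)=Y/Z$, where $Y=\Hom_A(T,GZ)$. We have $\varepsilon Y=eGZ$, and $(1-\varepsilon)Y=\Hom_A(R,GZ)$ consists of the pairs
\[(p,g)\in\Hom_A(P,GZ)\oplus\Hom_A(GM,GZ)\quad\text{with}\quad p|_K=g\kappa.\]
In particular $\varepsilon N_B(Z)=N_C(Z)$. The canonical map
\[\rho\colon N_B(Z)\longrightarrow\Hom_C(\varepsilon B,N_C(Z))\]
is the identity on $\varepsilon N_B(Z)$. It sends $(p,g)$ to the image of $g\in\Hom_C(M,eGZ)$ in $\Hom_C(M,N_C(Z))$.

The map $\rho$ is surjective. Indeed, any $h\colon M\to N_C(Z)$ lifts to some $g\colon M\to eGZ$, because the first map in (b) is injective. By (a), $g\kappa=G(m)\kappa+p|_K$ for some $m$ and $p$. Then $(p,g-G(m))$ is a preimage of $h$.

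The kernel of $\rho$ consists of the pairs $(p,G(m))$ with $q\partial=m\pi$, where $q$ is the adjoint of $p$. This equation says that $q|_{V_1}=0$ and $m=q\partial_0$. We obtain an exact sequence of $B$-modules
\begin{equation}\label{eq:NB}
0\longrightarrow\Hom_C(V,Z)\longrightarrow N_B(Z)\xrightarrow{\ \rho\ }\Hom_C(\varepsilon B,N_C(Z))\longrightarrow0.
\end{equation}
Its left term is an injective $E$-module, since $V$ is a projective bimodule. Its right term is coinduced from an injective $C$-module. Hence $N_B(Z)$ is injective.

\emph{Step 4: proof of (2).} It remains to lift the maps $L_\ii^B\to N_B(Z)$ to $Y$. For $\ii\in Q_0'$ we have $\Hom_B(L_\ii^B,-)=\Hom_C(L_\ii^C,\varepsilon(-))$, so regularity of $C$ provides the lift. For $\ii\in Q_0''$, the image lies in the left term of \eqref{eq:NB} and consists of maps $q$ annihilated by $\rad E$. As $Z$ is simple, such a $q$ vanishes on $(\rad C)V+V(\rad E)$. This is $\rad V$, because $\Bbbk$ is perfect. So $m=q\partial_0=0$. The corresponding pairs $(p,0)\in Y$ are annihilated by $M\subseteq B$, and hence give the required lift.
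\end{proof}

The next example shows that the theorem fails for general $C$.

\begin{ex}\label{ex:koenig}
Let $A$ be the commutative square with paths $\mathtt1\to\mathtt2\to\mathtt3$ and $\mathtt1\to\mathtt4\to\mathtt3$, with the natural order. This is the quasi-hereditary algebra of \cite[Example 2.3]{Koe95}, which has no exact Borel subalgebra. Let $e=e_{\mathtt2}+e_{\mathtt3}+e_{\mathtt4}$. By Lemma \ref{lem:recognise}, these three idempotents and the arrow $\mathtt2\to\mathtt3$ span an exact Borel subalgebra $C\subseteq eAe$. The functor $G$ sends the four indecomposable $C$-modules to $L_{\mathtt2}$, $L_{\mathtt3}$, $P_{\mathtt2}$ and $P_{\mathtt4}$, all of length at most two.

Suppose that $C$ and $E=\Bbbk$ were glued to some $B\subseteq A'$. Inducing $\rad P^B_{\mathtt1}\subseteq P^B_{\mathtt1}$ would show that $G(\rad P_{\mathtt1}^B)$ is the kernel of an epimorphism from a projective module to $L_{\mathtt1}$. It would thus have $\rad P_{\mathtt1}$ as a summand. But $\rad P_{\mathtt1}$ is indecomposable of length three.
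\end{ex}

\begin{cor}\label{cor:existence}
Let $A$ be standardly stratified, and refine $\unlhd$ to a total order.
\begin{enumerate}
\item If $\Bbbk$ is perfect, some algebra Morita equivalent to $A$ has a regular exact Borel subalgebra.
\item Let $\Bbbk$ be arbitrary. If $A$ is quasi-hereditary, or in the right case, some algebra Morita equivalent to $A$ has a homological exact Borel subalgebra.
\item In the left case, some algebra Morita equivalent to $A$ has an exact Borel subalgebra if and only if each $\End_A(\Delta_\ii)$ contains a division subalgebra mapping onto $\End_A(L_\ii)$. It can then be chosen homological.
\end{enumerate}
\end{cor}

\begin{proof}
The condition in (3) is necessary, since induction gives algebra homomorphisms $\End_B(L_\ii^B)\to\End_A(\Delta_\ii)\to\End_A(L_\ii)$ whose outer terms are division algebras of equal dimension. It holds trivially for quasi-hereditary algebras, and over perfect fields by the Wedderburn--Malcev theorem.

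For existence, use induction on $|Q_0|$. Let $e$ be a primitive idempotent belonging to the largest label $\jj$. In the right case take $C=eAe$. In the left case $eAe=\End_A(\Delta_\jj)^\op$, and we take for $C$ a division subalgebra as in (3). In both cases $C$ is a regular exact Borel subalgebra of $eAe$. By induction, some Morita representative of $\bar A$ has an exact Borel subalgebra $E$ of the required kind. By adjusting the multiplicities of the $P_\ii$ with $\ii\neq\jj$ in $A$, we may assume that this representative is $\bar A$. Now apply Theorem \ref{thm:glue}.
\end{proof}

\section{Exact Borel subalgebras and compatible idempotents}\label{sec:compatible}

We now start from a compatible idempotent $e\in A$, with support $Q_0'$ and complement $Q_0''$. An exact Borel subalgebra $B$ need not be directed for the essential order, and it need not contain a balanced idempotent with support $Q_0'$. In general it is an idempotent subalgebra of $B$, rather than a quotient, that corresponds to $\bar A$.

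\begin{prop}\label{prop:corner}
Let $B\subseteq A$ be an exact Borel subalgebra and let $f\in B$ be an idempotent whose support in $B$ is $Q_0''$. Let $\bar f$ be its image in $\bar A$. Then $\bar f\bar A\bar f$ is Morita equivalent to $\bar A$, and $fBf\to\bar f\bar A\bar f$ embeds an exact Borel subalgebra.
\end{prop}

\begin{proof}
By \eqref{eq:socle}, $\bar f$ annihilates no simple $\bar A$-module, which gives the Morita equivalence. For $\ii\in Q_0''$ we get $\Xi_\ii^{\bar f\bar A\bar f}=\bar f\Xi_\ii^{\bar A}=f\Xi_\ii$. This restricts to $fI_\ii^B=I_\ii^{fBf}$, so Lemma \ref{lem:recognise} applies.
\end{proof}

If $B$ is homological, the change of Morita representative can be avoided. The proof below follows the numerical approach of Conde \cite{Con21}.

\begin{thm}\label{thm:homological}
Let $\Bbbk$ be perfect. If $A$ has a homological exact Borel subalgebra, then $A$ itself has a regular one. In this case, for every compatible $e\in A$, the algebra $A/AeA$ has a regular exact Borel subalgebra, and so does $e'Ae'$ for some idempotent $e'$ with $Ae'A=AeA$.
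\end{thm}

\begin{proof}
Let $B\subseteq A$ be homological. By Corollary \ref{cor:existence}, there are a projective generator $T$ and a regular exact Borel subalgebra $B_0\subseteq\End_A(T)^\op$. Write $\Res_0$ for $\Hom_A(T,-)$ with values in $B_0$-modules, and put $T_\jj=T\otimes_{B_0}P_\jj^{B_0}$.

By Lemma \ref{lem:N}, the modules $N_B(L_\jj^B)$ and $N_{B_0}(L_\jj^{B_0})$ are injective. Let $n_{\ii\jj}$ and $n^0_{\ii\jj}$ be the multiplicities of $I_\ii^B$ and $I_\ii^{B_0}$ in them. Counting maps from simple modules, and using the lifting property for $B_0$, gives
\[n_{\ii\jj}d_\ii\ \geq\ \dim\Hom_A(\Theta_\ii,\Theta_\jj)-\delta_{\ii\jj}d_\ii\ =\ n^0_{\ii\jj}d_\ii.\]
Put $x_\jj=[\Theta_\jj]-\sum_\ii n^0_{\ii\jj}[\Xi_\ii]$ in the Grothendieck group of $A$-modules. By Lemma \ref{lem:recognise},
\[\Res_0x_\jj=[L_\jj^{B_0}],\qquad\dim x_\jj\geq\dim\Theta_\jj-\sum_\ii n_{\ii\jj}\dim\Xi_\ii=\dim L_\jj^B>0.\]
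So $\Res_0$ is surjective on Grothendieck groups, and the matrix $v_{\ii\jj}=[\Res_0L_\ii:L_\jj^{B_0}]$ has determinant $\pm1$. The multiplicity of $P_\ii$ in $T_\jj$ is $v_{\ii\jj}d_\jj/d_\ii$. Hence the $[T_\jj]$ form a basis of the Grothendieck group of projective $A$-modules.

Write $[A]=\sum_\jj m_\jj[T_\jj]$. Pairing with $x_\jj$ by means of $\dim\Hom_A(-,-)$ gives $m_\jj d_\jj=\dim x_\jj>0$. Therefore $A\cong T\otimes_{B_0}Y$ for the projective generator $Y=\bigoplus_\jj(P_\jj^{B_0})^{\oplus m_\jj}$. Induction along $\End_{B_0}(Y)^\op\to A$ is a Morita equivalence followed by $T\otimes_{B_0}-$. So this map embeds a regular exact Borel subalgebra.

This subalgebra is directed for the essential order, of which $Q_0'$ is a coideal. An idempotent $e'$ in it with support $Q_0'$ is thus balanced, and $Ae'A=AeA$. Theorem \ref{thm:onesided} finishes the proof.
\end{proof}

For arbitrary $B$, the existence of an exact Borel subalgebra does not even pass to direct factors.

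\begin{prop}\label{prop:counter}
Let $\Bbbk$ be algebraically closed. Let $A_0$ be a basic quasi-hereditary algebra without an exact Borel subalgebra, such as the one in Example \ref{ex:koenig}. For large $n$, the algebra $\Bbbk\times M_n(A_0)$ has an exact Borel subalgebra when the new label is made the smallest. The algebra $M_n(A_0)$ has none.
\end{prop}

\begin{proof}
Choose a projective generator $T_0$ such that $A_1=\End_{A_0}(T_0)^\op$ has a homological exact Borel subalgebra $C$. Since \eqref{eq:compare} is surjective for $n=1$, induction on the length of a filtration shows that every $\Delta$-filtered $A_1$-module is induced from $C$. For large $n$, write $A_0^{\oplus n}\cong T_0\oplus T_1$, and choose a $C$-module $M$ with $A_1\otimes_CM\cong\Hom_{A_0}(T_0,T_1)$. Apply Lemma \ref{lem:triangular} to $A=\Bbbk\times A_1$ and $e=(0,1)$, with $E=\Bbbk$ and $R=\Bbbk\oplus GM$. It gives an exact Borel subalgebra of $A'\cong\Bbbk\times M_n(A_0)$.

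Suppose that $B\subseteq M_n(A_0)$ is an exact Borel subalgebra. By \eqref{eq:socle}, the $n$-dimensional module $\Res L_\ii$ contains $L_\ii^B$, and its other composition factors have smaller labels. By induction along the order, these would have dimension $n$, so there are none. Thus $\Res L_\ii=L_\ii^B$. Choose an idempotent $f\in B$ with $\dim fL_\ii^B=1$ for all $\ii$. By Theorem \ref{thm:onesided}, $fBf$ is an exact Borel subalgebra of $fM_n(A_0)f\cong A_0$, a contradiction.
\end{proof}

Central idempotents are compatible, and $M_n(A_0)$ is both an idempotent subalgebra and an idempotent quotient of $\Bbbk\times M_n(A_0)$. So the additional assumption in \cite[Theorem 5.9(2)]{CK25} cannot be removed for either construction.

\section{Blocks of category $\cO$ and decomposition multiplicities}\label{sec:O}

Let $\mathfrak g$ be a complex semisimple Lie algebra with Weyl group $W$. By \cite[Theorem 11]{Soe90}, every block of $\cO$ is equivalent, as a highest weight category, to an integral block for some semisimple Lie algebra. We therefore fix an antidominant integral weight $\lambda$, possibly singular, and let $A$ be the basic algebra of its block. The labels are the weights $\mu\in W\cdot\lambda$ with the Bruhat order, and $\Delta_\mu$ is the Verma module. Let $\ell(\mu)$ be the minimal length of an element $w$ with $\mu=w\cdot\lambda$. We need the following facts.
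\begin{enumerate}
\item[(O1)] There is a duality fixing the simples, and BGG reciprocity holds. We have $[\Delta_\nu:L_\mu]\neq0$ exactly when $\mu\unlhd\nu$. In that case $\Hom(\Delta_\mu,\Delta_\nu)$ is spanned by one embedding. The socle of $\Delta_\nu$ is $L_\lambda$, and $[\Delta_\nu:L_\lambda]=1$. See \cite{Hum08}.
\item[(O2)] The algebra $A$ has a Koszul grading, for which the Verma modules have linear projective resolutions. Let $\Delta_\nu$ be generated in degree $0$. For $\mu\unlhd\nu$, the simple $L_\mu$ occurs exactly once in degree $\ell(\nu)-\ell(\mu)$ of $\Delta_\nu$, and not in higher degrees. See \cite[Theorem 3.11.4]{BGS96} and \cite{ADL03}.
\end{enumerate}
We write $\langle1\rangle$ for the shift that raises degrees by one, and $\ext$ for extensions of graded modules.

The next lemma reduces a pair of weights by a common simple reflection. Reductions of this kind go back to Gabber and Joseph \cite{GJ81}, and graded extensions of Verma modules in regular blocks are studied in \cite{KM22}. We give a direct proof that covers singular blocks.

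\begin{lem}\label{lem:linear}
If $\ext^1(\Delta_\mu,\Delta_\nu\langle1\rangle)\neq0$, then $\ell(\nu)=\ell(\mu)+1$.
\end{lem}

\begin{proof}
We use induction on $\ell(\nu)$. Note that $\mu\lhd\nu$. The kernel of $P_\mu\to\Delta_\mu$ is generated in degree one and has a non-zero homogeneous map of degree zero to $\Delta_\nu\langle1\rangle$. Hence $\Ext^1(L_\mu,L_\nu)\neq0$. By duality, $\Delta_\nu$ has a quotient of length two with socle $L_\mu$.

As $\nu\neq\lambda$, there is a simple reflection $s$ with $s\cdot\nu\lhd\nu$. If $\mu=s\cdot\nu$, we are done. Otherwise $\Delta_{s\cdot\nu}$ maps to zero in this quotient, so $L_\mu$ is a subquotient of $\Delta_\nu/\Delta_{s\cdot\nu}$. Let $\fl\oplus\fu$ be the minimal parabolic subalgebra attached to $s$. The module $\Delta_\nu/\Delta_{s\cdot\nu}$ is locally $\fl$-finite, and therefore $s\cdot\mu\lhd\mu$.

Consider the maps induced by the embeddings of Verma modules,
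\[\Ext^1(\Delta_\mu,\Delta_\nu)\xrightarrow{\ a\ }\Ext^1(\Delta_{s\cdot\mu},\Delta_\nu)\xleftarrow{\ b\ }\Ext^1(\Delta_{s\cdot\mu},\Delta_{s\cdot\nu}).\]
We claim that $a$ is injective and that its image lies in the image of $b$. By (O2), both embeddings are homogeneous of degree one. The claim thus gives $\ext^1(\Delta_{s\cdot\mu},\Delta_{s\cdot\nu}\langle1\rangle)\neq0$. Since $s$ lowers both lengths by one, the lemma follows by induction.

To prove the claim, take an extension $0\to\Delta_\nu\to X\to\Delta_\mu\to0$ in $\cO$. Let $\Delta^\fl_{s\cdot\mu}\subseteq\Delta^\fl_\mu\subseteq\Delta_\mu$ be the Verma modules for $\fl$. The module $\Delta_\mu^\fl$ is projective in $\cO(\fl)$, so its inclusion into $\Delta_\mu$ lifts to an $\fl$-linear map $\sigma\colon\Delta^\fl_\mu\to X$. As $\fu$ annihilates $\Delta_\mu^\fl$, we get an $\fl$-linear map
\[\psi_\sigma\colon\Delta_\mu^\fl\longrightarrow\Hom_{\mathbb C}(\fu,\Delta_\nu),\qquad\psi_\sigma(m)(u)=u\,\sigma(m).\]
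The module $\Delta^\fl_{s\cdot\mu}$ is simple and infinite-dimensional. It therefore maps to zero in the locally finite module $\Hom_{\mathbb C}(\fu,\Delta_\nu/\Delta_{s\cdot\nu})$. So the image of $\sigma(\Delta^\fl_{s\cdot\mu})$ in $X/\Delta_{s\cdot\nu}$ is annihilated by $\fu$, and $\Delta_{s\cdot\mu}\to\Delta_\mu$ lifts to $X/\Delta_{s\cdot\nu}$. This says that $a[X]$ is in the image of $b$.

Now suppose that $a[X]=0$, so that $\Delta_{s\cdot\mu}\to\Delta_\mu$ has a lift $\tau\colon\Delta_{s\cdot\mu}\to X$. Over $\fl$, the module $\Delta_\nu$ is a direct sum of tensor products of the projective module $\Delta_\nu^\fl$ with finite-dimensional modules. It is thus a direct sum of indecomposable projectives of $\cO(\fl)$. Those in the block of $\Delta^\fl_\mu$ are $\Delta_\mu^\fl$ and a projective-injective module. In both cases, every map from $\Delta^\fl_{s\cdot\mu}$ extends to $\Delta^\fl_\mu$. Hence $\tau-\sigma\colon\Delta_{s\cdot\mu}^\fl\to\Delta_\nu$ extends to $\Delta_\mu^\fl$.

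After adding this extension to $\sigma$, we have $\sigma=\tau$ on $\Delta^\fl_{s\cdot\mu}$. Then $\psi_\sigma$ vanishes on $\Delta^\fl_{s\cdot\mu}$, so its image is finite-dimensional. Its target is a direct sum of projectives of $\cO(\fl)$, and these have no non-zero finite-dimensional submodules. So $\psi_\sigma=0$, and $\sigma$ extends to a splitting $\Delta_\mu\to X$.
\end{proof}

The main point of the following theorem is the necessity of the condition. Homological properties of multiplicity free blocks were studied earlier in \cite{DM07}.

\begin{thm}\label{thm:O}
The basic algebra $A$ has an exact Borel subalgebra if and only if $[\Delta_\nu:L_\mu]\leq1$ for all $\mu$ and $\nu$. In this case the incidence algebra of the Bruhat order on $W\cdot\lambda$ is one. For the principal block, the condition holds if and only if all simple ideals of $\mathfrak g$ have rank at most two.
\end{thm}

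\begin{proof}
Let $B\subseteq A$ be an exact Borel subalgebra. Since $A$ is basic, $\Res L_\nu=L_\nu^B$. Thus $B$ is basic, $\rad B\subseteq\rad A$, and a complete set of primitive orthogonal idempotents $e_\mu$ of $B$ is also one for $A$. By adjunction, the composite
\[\Ext^1_B(L_\mu^B,L_\nu^B)\longrightarrow\Ext_A^1(\Delta_\mu,\Delta_\nu)\longrightarrow\Ext_A^1(\Delta_\mu,L_\nu)\]
is an isomorphism. So the second map is surjective. It is homogeneous, and by (O2) its target equals $\ext^1(\Delta_\mu,L_\nu\langle1\rangle)$. By Lemma \ref{lem:linear}, every arrow $\mu\to\nu$ in the quiver of $B$ therefore satisfies $\ell(\nu)=\ell(\mu)+1$.

Let $\mu\lhd\nu$ and $r=\ell(\nu)-\ell(\mu)$. We have shown that $e_\nu Be_\mu\subseteq\rad^rA$. As $\Res\nabla_\nu=I_\nu^B$, no non-zero element of $e_\mu\nabla_\nu$ is annihilated by $e_\nu Be_\mu$. So $L_\mu$ does not occur in the first $r$ socle layers of $\nabla_\nu$. By duality it does not occur in $\Delta_\nu/\rad^r\Delta_\nu$, that is, in degrees less than $r$. Now (O2) gives $[\Delta_\nu:L_\mu]=1$.

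Conversely, assume that the Verma modules are multiplicity free. By (O1), the space $\Hom(P_\lambda,\nabla_\nu)$ is spanned by a surjection $p_\nu$, and $p_\mu$ factors through $p_\nu$ for $\mu\unlhd\nu$. Let $U_\mu\subseteq P_\lambda$ be the trace of the projectives $P_\nu$ with $\nu\unrhd\mu$. These labels form a coideal. Hence $U_\mu$ is filtered by the $\Delta_\nu$ with $\nu\unrhd\mu$, each occurring once, and $P_\lambda/U_\mu$ is filtered by the remaining Verma modules. By (S2), the space $\Hom(U_\mu,\nabla_\nu)$ is spanned by $p_\nu|_{U_\mu}$, which is non-zero exactly when $\nu\unrhd\mu$.

The submodule $p_\mu(U_\mu)$ contains the socle of $\nabla_\mu$, so there is a map $g\colon P_\mu\to U_\mu$ with $p_\mu g\neq0$. Then $p_\nu g\neq0$ for all $\nu\unrhd\mu$. If $g$ were not surjective, some non-zero map $U_\mu\to L_\nu\subseteq\nabla_\nu$ would annihilate its image. This map would be a multiple of $p_\nu|_{U_\mu}$, which is impossible. So $g$ is surjective. By BGG reciprocity and our assumption, $P_\mu$ and $U_\mu$ have the same length, so $g$ is an isomorphism.

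Thus $A\cong\End(\bigoplus_\mu U_\mu)^\op$. The inclusions $U_\nu\subseteq U_\mu$ for $\mu\unlhd\nu$ span a directed subalgebra $B$, the incidence algebra. The $A$-module $\nabla_\nu$ has the basis $(p_\nu|_{U_\mu})_{\mu\unlhd\nu}$, on which the inclusions act by restriction. So $\Res\nabla_\nu\cong I_\nu^B$, and Lemma \ref{lem:recognise} applies.

In the principal block, the multiplicities are the values at $1$ of the Kazhdan--Lusztig polynomials \cite[Chapter 8]{Hum08}. For products of Weyl groups of rank at most two, all non-zero ones equal $1$. An irreducible Weyl group of larger rank has distinct simple reflections $r,s,t$ such that $r$ and $t$ commute with each other but not with $s$. For these, $P_{s,srts}=1+q$.
\end{proof}

We finish with the Morita representative of the principal block that has a basic regular exact Borel subalgebra. Label the simples by $w\in W$, with the identity $1$ corresponding to $\lambda$. Let $m_w$ be the multiplicity of $P_w$ in this algebra, and let $c_w$ be the number of chains $1=x_0<\dots<x_k=w$ in the Bruhat order. The numbers $m_w$ were computed for dihedral groups in \cite{Kul23}, and \cite[Corollary 6.5]{CK25} shows that one of them is at least $9$ for simple $\mathfrak g\neq\mathfrak{sl}_2$.

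\begin{prop}\label{prop:chains}
For all $w\in W$,
\[m_w=\sum_{x\leq w}(-1)^{\ell(w)-\ell(x)}P_{x,w}(1)\sum_{y\leq x}c_y.\]
For the longest element $w_0$ we have $m_{w_0}=c_{w_0}\geq3^{\ell(w_0)-1}$.
\end{prop}

\begin{proof}
Conde's recursion \cite{Con21}, see \cite[(6.1) and the proof of Proposition 6.4]{CK25}, states that
\[\sum_{x}[\Delta_w:L_x]m_x=1+\sum_{x<w}\dim\Hom(\Delta_x,\Delta_w)\sum_y[\nabla_x:L_y]m_y.\]
Call the left side $\delta_w$. By (O1), $\delta_w=1+\sum_{x<w}\delta_x$. We have $c_1=1$, and $c_w=\sum_{x<w}c_x$ for $w\neq1$. By induction, $\delta_w=2c_w$ for $w\neq1$, and hence $\delta_w=\sum_{y\leq w}c_y$ for all $w$. The Kazhdan--Lusztig character formula now gives $m_w$.

We have $P_{x,w_0}=1$, and the M\"obius function of the Bruhat order is $(-1)^{\ell(w)-\ell(x)}$, see \cite{BB05}. M\"obius inversion thus gives $m_{w_0}=c_{w_0}$. Finally, every Bruhat interval of length two has two middle elements. So $[1,w]$ has at least two elements of each length strictly between $0$ and $\ell(w)$. By induction, for $w\neq1$,
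\[c_w\geq1+2\sum_{k=1}^{\ell(w)-1}3^{k-1}=3^{\ell(w)-1}.\qedhere\]
\end{proof}

For $\mathfrak{sl}_2$, $\mathfrak{sl}_3$ and $\mathfrak{sl}_4$, the multiplicity $m_{w_0}$ is $1$, $9$ and $1131$, respectively.

\end{document}
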